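# A short proof that one-way definability of two-way transducers is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filiot, Gauwin, Reynier and Servais proved that one can decide whether a functional two-way transducer is equivalent to a one-way transducer. We give a short, self-contained proof. It uses crossing sequences, the pigeonhole principle and one system of two linear equations. The same argument shows that the problem is in PSPACE and yields a one-way transducer of doubly exponential size whenever an equivalent one exists. Both results match known lower bounds.

## 1. Introduction

We prove the following theorem.

**Theorem 1** (Filiot, Gauwin, Reynier, Servais [1]). *Given a functional nondeterministic two-way transducer, one can decide whether it is equivalent to a nondeterministic one-way transducer, and construct such a transducer if one exists.*

**Previous proofs.** The original proof [1] removes the zigzags of runs in successive rounds. Each round rests on a long case analysis in word combinatorics, and the resulting algorithm is non-elementary. The same paper proves that the problem is PSPACE-hard.

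The best previous result I know of is due to Baschenis, Gauwin, Muscholl and Puppis [2]. They analyse idempotent loops of two-way runs, prove that certain output factors are periodic, and derive a decomposition of runs that a one-way transducer can simulate. This gives a 2EXPSPACE decision procedure and a construction in triply exponential time. They also prove a doubly exponential lower bound on the size of the one-way transducer.

**What is new.** We fix in advance *when* the one-way transducer writes: on each input cell, it writes as many letters as the two-way transducer writes during all its visits to that cell. It remains to find *which* letter is due at a given moment. The proof has two steps.

1. The function is one-way definable exactly when a finite automaton can recognise the due letter (Lemma 2).
2. The position of the due letter is determined by an equality between two counts. If any finite automaton recognises the due letter, it suffices to compare these counts up to an explicit threshold and modulus (Lemma 3 and Proposition 4).

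The proof uses no periodicity or conjugacy lemmas, no factorisation forests and no decomposition of runs. We never need to know how pumping rearranges a two-way run, because we only count letters.

Sections 2–5 contain the whole proof of Theorem 1. Section 6, which is not needed for that proof, derives the following bounds. To my knowledge both upper bounds are new.

**Theorem 2.** *The problem of Theorem 1 is in PSPACE, and hence PSPACE-complete. If a functional two-way transducer $T$ has an equivalent one-way transducer, one can be constructed in time $2^{2^{\mathrm{poly}(|T|)}}$.*

**Ideas taken from elsewhere.** Crossing sequences are classical [3, 4, 5]. Locating output positions with counters goes back to Gurari [6]. Attaching output letters to input cells is the viewpoint of origin semantics [7]. The bounded-lag argument in Lemma 2 is standard for length-preserving relations; see [8]. The cycles $e_1,e_3$ of Section 4 play the role of the *inversions* of [2]. Counting with a threshold and a modulus comes from work on regular separability of counter languages [9, 10]. The proof of Theorem 1 assumes only basic facts about one-way finite automata.

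## 2. Runs as words

We use the model of [1]. A two-way transducer $T$ has a finite state set $Q$, an initial state, final states, and a finite set of transitions in $Q\times\Sigma\times\Gamma^*\times Q\times\{-1,+1\}$. A transition reads the current cell, appends a word to the output, changes the state and moves the head. The head starts on the first cell and never moves left from it. A run accepts when the head leaves the right end in a final state. End markers, if wanted, can be treated as ordinary input symbols. A transducer is *one-way* if all its moves are $+1$.

Fix a transducer $T$ that defines a partial function $f$. A shortest accepting run on a given input repeats no configuration, so it visits each cell at most $|Q|$ times. From now on, *run* means an accepting run with at most $|Q|$ visits to each cell. Every $w\in\operatorname{dom}f$ has a run, and every run on $w$ outputs $f(w)$.

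A *column* is a nonempty list of at most $|Q|$ transitions that read the same input symbol. Its *block* is the column, regarded as a single new symbol, followed by the outputs of these transitions in order. There are finitely many blocks. A run assigns to each cell the column of transitions taken there, in time order. The *code* of the run is the concatenation of the corresponding blocks, from left to right.

A code $z$ determines its run: always take the first unused transition of the current column. Write $\operatorname{out}(z)$ for the output of this run. We reserve the word *letter* for symbols of $\Gamma$. The letters of $z$ are thus the letters of $\operatorname{out}(z)$, sorted by the cell on which they were written. In particular, colouring the letters of $z$ with finitely many colours also colours $\operatorname{out}(z)$.

**Lemma 1.** *Given a nondeterministic finite automaton (NFA) $B$ over coloured letters, one can construct an NFA for the coloured codes $z$ such that $B$ accepts $\operatorname{out}(z)$. In particular, the set of codes is regular.*

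*Proof.* This is the usual crossing-sequence construction. Let $B$ read the output as $T$ writes it. At each boundary between cells, list in time order the pairs (state of $T$, state of $B$) reached just after each crossing. There are at most $2|Q|$ pairs. The leftmost boundary carries a single pair of initial states, and the rightmost a single pair of final states.

The NFA guesses these lists. For each block, it checks that the following replay uses up the column and both adjacent lists exactly.

- The first visit begins with the first pair on the left.
- A visit applies the next transition of the column and lets $B$ read its coloured output. It must end with the next pair on the side to which the transition moves.
- The following visit, if any, begins with the following pair on that same side.

A code whose output is accepted by $B$ passes these checks. Conversely, suppose that a sequence of blocks passes them, and chain the visits together, starting from the initial pair. The head always re-enters a cell on the side by which it left. So each cell's visits are used in their listed order, and the chain continues until it reaches the final pair. At that point the last cell has used all its visits. Hence the list on its left is used up, so the previous cell has used all its visits, and so on. The word is therefore the code of this run, and $B$ accepts its output. ∎

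## 3. The due letter

A *cut* is a word $u\#v$ such that $uv$ is a code and $u$ contains at least one letter; here $\#$ is a new symbol. For a given cut, we always write

$$y=\operatorname{out}(uv),\qquad \ell=\text{the number of letters in }u.$$

The *due letter* of the cut is $y[\ell]$. Let $C_\gamma$ be the set of cuts with due letter $\gamma$. The languages $C_\gamma$, for $\gamma\in\Gamma$, partition the set of cuts.

For example, suppose $T$ computes $w\mapsto ww$ by copying its input twice, and cut between two cells, after a prefix $w_1$. The due letter is $(ww)[2|w_1|]$. On the domain $(abc)^*$ it depends only on $|w_1|$ modulo 3. On the domain $\{a,b\}^*$ no finite automaton can recognise it.

**Lemma 2.** *The function $f$ is one-way definable if and only if every $C_\gamma$ is regular. Given NFAs for the $C_\gamma$, one can construct a one-way transducer for $f$.*

*Proof.* Suppose a one-way transducer $S$ defines $f$. Take the product of an NFA for the codes with $S$, where $S$ takes one step on the input symbol of each column. Define the *lag* of a path as the number of letters it reads minus the number of letters that $S$ writes along it.

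Every accepting path has lag 0, because on a code $z$ the transducer $S$ writes $\operatorname{out}(z)$. Discard the states that lie on no accepting path. Any two paths from initial states to the same state then have the same lag, since one suffix completes both to accepting paths. So the lag is determined by the current state, and its absolute value is bounded by some $K$.

Now run the product on a cut. If $S$ has written $j$ letters on reaching $\#$, then $\ell$ is $j$ plus the current lag. The due letter is therefore among the last $K+1$ letters written by $S$ or among the next $K$, at an offset determined by the state. A finite automaton can remember these letters. Thus $C_\gamma$ is regular.

Conversely, suppose that NFAs for the $C_\gamma$ are given. Label each letter of a code $z$ with an element of $\Gamma$. Call the labelling *correct* if the labels, read from left to right, spell $\operatorname{out}(z)$. A labelling is incorrect exactly when, for some $\beta\ne\gamma$, inserting $\#$ just after some letter labelled $\gamma$ gives a cut in $C_\beta$. An NFA can check this. By complementation within the labelled codes, we obtain a deterministic automaton $E$ for the correctly labelled codes.

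The one-way transducer has the states, initial state and final states of $E$. On input symbol $a$, it guesses a labelled block whose column reads $a$, advances $E$ over that block, and writes the labels. It defines $f$. ∎

To locate the due letter, call a position of $y$ *left* or *right* according to whether its letter stands in $u$ or in $v$. For a position $p$ of $y$, put

$$\lambda(p)=\text{number of left positions}>p,\qquad \rho(p)=\text{number of right positions}\le p.$$

The function $\lambda$ is nonincreasing and $\rho$ is nondecreasing. Both $p-\rho(p)$ and $\ell-\lambda(p)$ count the left positions $\le p$, so

$$p-\ell=\rho(p)-\lambda(p). \tag{1}$$

In particular, $\ell$ is the unique position at which $\lambda$ and $\rho$ agree.

## 4. Pumping with two marks

Given a cut and two positions $p<q$ of $y$, give colour 1 to the positions $\le p$, colour 2 to those in $(p,q]$, and colour 3 to the rest. We call the resulting coloured word $u\#v$ a *marked cut*. Writing $|u|_c$ for the number of letters of colour $c$ in $u$, equation (1) becomes

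$$p-\ell=|v|_1-|u|_2-|u|_3,\qquad q-\ell=|v|_1+|v|_2-|u|_3. \tag{2}$$

For $\alpha,\beta\in\Gamma$, construct an NFA $A_{\alpha\beta}$ for the marked cuts with $y[p]=\alpha$ and $y[q]=\beta$. To do so, apply Lemma 1 to the three-state automaton for $\Gamma_1^*\alpha_1\Gamma_2^*\beta_2\Gamma_3^*$, where subscripts denote colours. Then add a flag to check that there is exactly one $\#$, preceded by at least one letter. Let $n$ bound the number of states of every $A_{\alpha\beta}$.

A *pump* on an accepting path of $A_{\alpha\beta}$ consists of three cycles $e_1,e_2,e_3$ of this automaton, each attached at a point where the path visits the cycle's starting state, such that:

- each $e_c$ has length at most $n$ and reads at least one letter of colour $c$;
- $e_1$ is attached to the right of $\#$, and $e_3$ to the left.

The cycles need not be parts of the path. Inserting copies of them gives another accepting path, so none of them reads $\#$.

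Let $a_c$ be the total number of letters of colour $c$ on the cycles attached to the left of $\#$, and let $b_c$ be the total on those attached to the right. Then $a_3>0$, $b_1>0$ and $a_2+b_2>0$. One side has two cycles and the other has one. Hence the *determinant* of the pump,

$$D=(a_2+a_3)(b_1+b_2)-a_3b_1, \tag{3}$$

satisfies $1\le D\le 2n^2$.

An *obstruction* is an accepting path of some $A_{\alpha\beta}$ with $\alpha\ne\beta$, together with a pump whose determinant divides both $p-\ell$ and $q-\ell$.

**Lemma 3.** *If there is an obstruction, then $f$ is not one-way definable.*

*Proof.* We pump in two ways that a finite automaton cannot distinguish. One makes $\alpha$ due, and the other makes $\beta$ due.

For $i,j\ge0$, insert $i$ copies of each left cycle and $j$ copies of each right cycle. The resulting word $W(i,j)$ is accepted by $A_{\alpha\beta}$. So it is a marked cut whose two marked positions carry $\alpha$ and $\beta$. By (2), its first marked position is the due position if

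$$(p-\ell)-(a_2+a_3)\,i+b_1\,j=0, \tag{4}$$

and its second marked position is the due position if

$$(q-\ell)-a_3\,i+(b_1+b_2)\,j=0. \tag{5}$$

Here $p,q,\ell$ refer to the original cut.

The system (4), (5) has determinant $-D$, which divides both constant terms. By Cramer's rule it has an integer solution $(i_0,j_0)$, possibly with negative entries. For every integer $k$,

$$(i,j)=(i_0,j_0)+k\,(b_1,\;a_2+a_3)\quad\text{satisfies (4),}$$

$$(i',j')=(i_0,j_0)+k\,(b_1+b_2,\;a_3)\quad\text{satisfies (5).}$$

All four coefficients of $k$ are positive. So for large $k$ the words $W(i,j)$ and $W(i',j')$ are defined, and their due letters are $\alpha$ and $\beta$ respectively.

Suppose a deterministic automaton with $d$ states recognises $C_\alpha$. Two powers of a word act identically on its states if their exponents are at least $d$ and congruent modulo $d!$. Take $k$ to be a large multiple of $d!$. Then $i,j,i',j'\ge d$, and $i\equiv i'$ and $j\equiv j'$ modulo $d!$. With colours erased, $W(i,j)$ and $W(i',j')$ therefore lead to the same state, although only the first belongs to $C_\alpha$.

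So $C_\alpha$ is not regular, and Lemma 2 applies. ∎

## 5. The decision procedure

Put $M=(2n^2)!$, which is a multiple of the determinant of every pump. For natural numbers $i,j$, write $i\approx j$ if

$$i=j,\qquad\text{or}\qquad i,j\ge n\ \text{ and }\ i\equiv j \pmod M.$$

A finite automaton can count up to $\approx$.

Given a cut, call a position $x$ of $y$ a *candidate* if $\lambda(x)\approx\rho(x)$. Let $R_\gamma$ be the set of cuts that have a candidate $x$ with $y[x]=\gamma$. Since $\ell$ is a candidate, $C_\gamma\subseteq R_\gamma$.

We can construct an NFA for $R_\gamma$. It guesses a colouring, checks by Lemma 1 that the coloured output lies in $\Gamma_1^*\gamma_1\Gamma_2^*$, and checks that $|u|_2\approx|v|_1$.

**Proposition 4.** *The following are equivalent:*

- *(a) $f$ is one-way definable;*
- *(b) there is no obstruction;*
- *(c) the regular languages $R_\gamma$ are pairwise disjoint.*

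*When they hold, $C_\gamma=R_\gamma$ for every $\gamma$.*

*Proof.* (a)⇒(b) is Lemma 3.

(b)⇒(c). It suffices to show that every candidate $x\ne\ell$ satisfies $y[x]=y[\ell]$. By (1), $\lambda(x)\ne\rho(x)$. So both numbers are at least $n$, and $M$ divides $x-\ell$. Moreover:

- if $x>\ell$, then $\rho(\ell)=\lambda(\ell)\ge\lambda(x)\ge n$;
- if $x<\ell$, then $\lambda(\ell)=\rho(\ell)\ge\rho(x)\ge n$.

Mark the cut at $p=\min(x,\ell)$ and $q=\max(x,\ell)$. In both cases,

$$|v|_1=\rho(p)\ge n,\qquad |u|_3=\lambda(q)\ge n,\qquad |u|_2+|v|_2=q-p\ge M\ge 2n.$$

Take an accepting path of $A_{y[p]\,y[q]}$ on this marked cut. Suppose one side of $\#$ has $n$ letters of colour $c$. Among the states just before these letters and the state just after the last of them, two coincide. So a transition reading one of these letters lies on a cycle. A shortest cycle starting with this transition has length at most $n$.

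Apply this to colour 1 on the right, to colour 3 on the left, and to colour 2 on a side with at least $n$ such letters. We obtain a pump. Its determinant divides $M$, and hence divides $p-\ell$ and $q-\ell$. Since there is no obstruction, $y[p]=y[q]$.

(c)⇒(a). The $C_\gamma$ partition the cuts, and $C_\gamma\subseteq R_\gamma$. Disjointness therefore forces $C_\gamma=R_\gamma$, and Lemma 2 applies. ∎

**Proof of Theorem 1.** Construct NFAs for the languages $R_\gamma$ and test whether they are pairwise disjoint. By Proposition 4, this decides whether $f$ is one-way definable. If it is, these NFAs recognise the $C_\gamma$, and Lemma 2 constructs a one-way transducer for $f$. ∎

## 6. Complexity: proof of Theorem 2

We may take a state of $A_{\alpha\beta}$, other than the start state, to consist of the current coloured block, its two boundary lists, a place in the block, and the flag for $\#$. States then have descriptions of size polynomial in $|T|$, and transitions can be checked in polynomial time. In particular, we may take $n=2^{\mathrm{poly}(|T|)}$.

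### Polynomial space

By Proposition 4, it suffices to search for an obstruction. Guess $\alpha\neq\beta$. Guess the three cycles one transition at a time, keeping only their starting states, their sides of $\#$, their lengths and their colour counts. Check the conditions on a pump and compute $D$.

Then guess an accepting path, again one transition at a time. Check that it visits the three starting states on the specified sides, and that both expressions in (2) vanish modulo $D$.

All stored numbers have polynomially many bits. By Savitch's theorem, the problem is in PSPACE. It is PSPACE-hard by [1].

### Doubly exponential construction

Assume that $f$ is one-way definable. The construction in Lemma 2 costs one exponential, so it suffices to build NFAs of size $2^{\mathrm{poly}(|T|)}$ for the $C_\gamma$. The modulus $M$ is too large for this purpose. We replace it by a product of polynomially many determinants.

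The *type* of a letter in a code, and of the corresponding output position, consists of its uncoloured block, its place in that block, and the lists of states of $T$ at the block's two boundaries. Enlarge $n$, if necessary, so that it also bounds the number of types.

The state from which $A_{\alpha\beta}$ reads a letter consists of the letter's type, the flag, and three sequences over $\{1,2,3\}$ of polynomial length. These are the colours in the block and the states of the three-state automaton at the two boundaries. All three sequences are in time order, so we may keep only the states in which they are nondecreasing. There are then at most $r=\mathrm{poly}(|T|)$ states of each type.

For each $A_{\alpha\beta}$, each state $s$ and each colour $c$, fix a cycle at $s$ of length at most $n$ that starts with a letter of colour $c$, if there is one. Let $\tau=(\tau_1,\tau_2,\tau_3)$ be a triple of types. Consider all $\alpha,\beta$ and all triples $e_1,e_2,e_3$ in $A_{\alpha\beta}$ such that $e_c$ is the fixed cycle for colour $c$ at a state of type $\tau_c$. Count $e_1$ on the right and $e_2,e_3$ on the left, and let $M_\tau$ be the product of the resulting numbers (3). Then

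$$1\le M_\tau\le m:=(2n^2)^{|\Gamma|^2r^3}=2^{\mathrm{poly}(|T|)}.$$

Put $t=rn+1$ and $H=2t+m$. Among any $t$ positions, more than $r$ have the same type. Given a cut, call a position $q$ *good* if one of the following holds.

1. $\lambda(q)=\rho(q)\le H$.
2. There are positions $x\le x'<q$ and a triple $\tau$ such that:
   - $\rho(x)=H\le\lambda(x)$ and $\lambda(x')=H\le\rho(x')$;
   - more than $r$ right positions $\le x$ have type $\tau_1$;
   - more than $r$ left positions in $(x',q]$ have type $\tau_2$;
   - more than $r$ left positions $>q$ have type $\tau_3$;
   - $M_\tau$ divides $\rho(q)-\lambda(q)$.

An NFA of size $2^{\mathrm{poly}(|T|)}$ recognises the cuts that have a good position carrying $\gamma$. It guesses $\tau$, and it guesses the positions as a colouring checked by Lemma 1. Its states show the type of each letter. It needs only a constant number of counters, each either capped at $H+1$ or taken modulo $M_\tau$. The next two claims show that this NFA recognises $C_\gamma$.

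*Every cut has a good position.* If $\lambda(\ell)=\rho(\ell)\le H$, take $q=\ell$. Otherwise, let $x$ be the $H$-th right position, and let $x'$ be the $(H+1)$-th left position from the end. Then $x\le\ell\le x'$, and the first condition of case 2 holds.

Split the $H$ left positions after $x'$ into the first $t$, the middle $m$ and the last $t$. Choose types $\tau_1,\tau_2,\tau_3$ that occur more than $r$ times among, respectively, the right positions $\le x$, the first group and the last group. The middle group spans an interval of at least $m\ge M_\tau$ positions. Choose $q\equiv\ell\pmod{M_\tau}$ in that interval. By (1), $q$ is good.

*Every good position carries the due letter.* In case 1, $q=\ell$. In case 2, equation (1) gives $x\le\ell\le x'<q$. Mark the cut at $p=\ell$ and $q$, and take its accepting path in $A_{y[\ell]\,y[q]}$.

The three sets of positions listed in case 2 have colours 1, 2 and 3 respectively. Each has more than $r$ letters of one type, so two of its letters are read from the same state. The fixed cycle for that state and colour therefore exists. These three cycles form a pump whose determinant divides $M_\tau$, and hence divides $q-\ell$. Since $p-\ell=0$ and there is no obstruction, $y[q]=y[\ell]$.

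The fixed cycles are found by graph search, so these NFAs can be built in exponential time. Lemma 2 now gives a one-way transducer for $f$ in doubly exponential time. ∎

Two exponentials are necessary: by [2, Proposition 3.5], there are one-way definable two-way transducers of size $O(k^2)$ for which every equivalent one-way transducer has size doubly exponential in $k$.
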